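\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nil}{\varnothing}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\ut}{\mathbf{t}}
\newcommand{\um}{\mathbf{m}}
\newcommand{\uM}{\mathbf{M}}
\newcommand{\KM}{\mathit{KM}}
\newcommand{\Member}{\textsc{Member}}

\begin{document}

\title{Subsets of Martin-L\"of random closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distinct reals $x_1,\dots,x_k$ are paths through a single Martin-L\"of random Galton--Watson tree with computable survival parameter $2^{-\gamma}$ if and only if
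\[
\sum_{n_1,\dots,n_k}2^{\frac12\left(\gamma(n_1+\dots+n_k)-K(x_1\upto n_1,\dots,x_k\upto n_k)\right)}<\infty,
\]
where $K$ is prefix-free complexity. A series of the same kind gives the least randomness deficiency of such a tree up to an additive error $O(k)$, and this order of error is optimal. The dimension threshold of Diamondstone and Kjos-Hanssen extends from single reals to all closed sets of sublinear width, but not to those of linear width.

\noindent\textbf{Keywords:} random closed sets, Kolmogorov complexity, percolation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For percolation on a tree, the chance that some path from a given set survives is comparable to a capacity of that set \cite{Lyons}. In the effective theory one can ask about individual paths. Given several reals, does one Martin-L\"of random (ML-random) closed set contain all of them, and if so, how random can it be?

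Barmpalias, Brodhead, Cenzer, Dashti and Weber \cite{BBCDW} defined ML-randomness for closed sets. Diamondstone and Kjos-Hanssen \cite{DK} proved that these sets are the sets of paths through infinite ML-random Galton--Watson trees with survival parameter $\frac23$. They called a real a $\Member_\gamma$ if it is a path through an ML-random tree with survival parameter $2^{-\gamma}$. For computable $\gamma\in(0,1)$, the following is known.
\begin{enumerate}
\item[(i)] Effective Hausdorff dimension $>\gamma$ is sufficient for being a $\Member_\gamma$, and dimension $\ge\gamma$ is necessary \cite{DK}.
\item[(ii)] Each $\gamma$-energy random real is a $\Member_\gamma$ \cite{K09,DK}. Miller and Rute \cite{MR} showed that $x$ is $\gamma$-energy random exactly when $\sum_n2^{\gamma n-\KM(x\upto n)}<\infty$, where $\KM$ is a priori complexity. Their paper also announces a proof by Rute, for parameter $\frac23$, that members are energy random.
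\item[(iii)] For parameter $\frac23$ and $\varepsilon>0$, every nonempty ML-random closed set has a member of dimension at most $\gamma+\varepsilon$ \cite{DK}.
\end{enumerate}

Thus, granting the announced result, it is known when one real is a member. These results say nothing about two reals at once, or about the deficiency of the tree. Our main result, Theorem \ref{main}, settles both matters. It holds for any computable survival probabilities, which may vary from node to node. For parameter $2^{-\gamma}$ it leads to the following.
\begin{enumerate}
\item[(i$'$)] The threshold in (i) holds for every closed set whose tree has $o(n)$ nodes at level $n$ (Theorem \ref{threshold}).
\item[(ii$'$)] Finitely many reals lie in one ML-random closed set exactly when the series in the abstract converges (Corollary \ref{tuples}). The least randomness deficiency of a tree through a single real $x$ is
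\[
2\log\sum_n2^{(\gamma n-K(x\upto n))/2}+O(1).
\]
For $k$ reals there is a similar formula with error $O(k)$.
\item[(iii$'$)] For computable $h$ with increments tending to $0$, every nonempty ML-random closed set has a member with $K(x\upto n)\le\gamma n+h(n)+O(1)$ if and only if $\sum_n2^{-h(n)/2}<\infty$ (Theorem \ref{integral}).
\end{enumerate}
To our knowledge the criterion in terms of $K$ is new even for one real. The formula in (ii$'$) may be compared with G\'acs's expression $\log\sum_n2^{n-K(x\upto n)}+O(1)$ for the fair-coin deficiency of $x$ (see \cite{BGHRS}). In Section \ref{combs} we show that neither $o(n)$ in (i$'$) nor $O(k)$ in (ii$'$) can be improved.

\section{Expansion over finite trees}\label{expansion}

Let $\Omega=2^{<\omega}$. The letters $\sigma,\alpha,\beta,\eta,\nu$ denote strings, $|\sigma|$ is length, and $\preceq$ is the prefix relation. We say that $\sigma$ is \emph{left of} $\beta$, and $\beta$ is \emph{right of} $\sigma$, if $\nu0\preceq\sigma$ and $\nu1\preceq\beta$ for some $\nu$. A \emph{tree} is a subset of $\Omega$ closed under prefixes, possibly empty. The letters $\rho,\tau$ always denote finite trees. Such a tree has $\#\rho$ nodes, a set $L(\rho)$ of leaves, and $\ell(\rho)$ leaves in all. Logarithms are to base $2$.

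Fix uniformly computable reals $p_\sigma\in(0,1)$, $\sigma\in\Omega$. Let $\P$ be the distribution of a random set $S\subseteq\Omega$ that contains each $\sigma$ independently with probability $p_\sigma$. We write $\E$ for expectation, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2(\P)$, and $\xi_\sigma$ for the indicator of $\sigma\in S$. Let $G(S)$ be the largest tree contained in $S$, and $\Gamma_S$ its set of infinite paths. If $F\subseteq2^\omega$ is closed and $T_F$ is the tree of all prefixes of its elements, then $F\subseteq\Gamma_S$ if and only if $T_F\subseteq S$.

\begin{df}
A closed set is \emph{ML-random} if it equals $\Gamma_S$ for some $S$ that is Martin-L\"of random for $\P$.
\end{df}

When all $p_\sigma=\frac23$, the nonempty ML-random closed sets are those of \cite{BBCDW}, by \cite{DK}. Case and Porter \cite{CP} proved a corresponding equivalence for asymmetric distributions, where $p_\sigma$ depends on the last bit of $\sigma$.

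For a finite tree $\rho$, put
\begin{align*}
w(\rho)&=\prod_{\sigma\in\rho}\frac1{p_\sigma}\prod_{\sigma\in L(\rho)}(1-p_\sigma),
\qquad\qquad Y_\rho=\prod_{\sigma\in\rho}\frac{\xi_\sigma}{p_\sigma},\\
\chi_\rho&=\frac1{\sqrt{w(\rho)}}\prod_{\sigma\in\rho\setminus L(\rho)}\frac{\xi_\sigma}{p_\sigma}\prod_{\sigma\in L(\rho)}\frac{\xi_\sigma-p_\sigma}{p_\sigma}.
\end{align*}
Empty products are $1$. Note that $Y_\rho$ is the density of $\P$ conditioned on $\rho\subseteq S$. For $D\subseteq\Omega$, let $\E_D$ be conditional expectation given $(\xi_\sigma)_{\sigma\in D}$.

\begin{lem}\label{basis}\
\begin{enumerate}
\item[(a)] If $\rho\subseteq S$ then $\chi_\rho(S)=\sqrt{w(\rho)}$.
\item[(b)] If $D$ is a tree, then $\E_D\chi_\rho$ is $\chi_\rho$ when $\rho\subseteq D$, and $0$ otherwise.
\item[(c)] The functions $\chi_\rho$ are orthonormal.
\item[(d)] $Y_\tau=\sum_{\rho\subseteq\tau}\sqrt{w(\rho)}\,\chi_\rho$.
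\end{enumerate}
\end{lem}
\begin{proof}
For (a), set every $\xi_\sigma$ equal to $1$. In (b), the case $\rho\subseteq D$ is clear. Otherwise some leaf of $\rho$ lies outside $D$. Its factor in $\chi_\rho$ has mean zero and is independent of all other coordinates.

For (c), we get $\|\chi_\rho\|=1$ from $\E(\xi_\sigma/p_\sigma)^2=1/p_\sigma$ and $\E((\xi_\sigma-p_\sigma)/p_\sigma)^2=(1-p_\sigma)/p_\sigma$. If $\rho\not\subseteq\tau$ then $\la\chi_\rho,\chi_\tau\ra=\la\E_\tau\chi_\rho,\chi_\tau\ra=0$ by (b).

For (d), expand $Y_\tau=\prod_{\sigma\in\tau}(1+(\xi_\sigma-p_\sigma)/p_\sigma)$ as a sum over sets $A\subseteq\tau$. The closure of $A$ under prefixes is $\rho$ exactly when $L(\rho)\subseteq A\subseteq\rho$, and the terms for these $A$ add up to $\sqrt{w(\rho)}\chi_\rho$.
\end{proof}

For each leaf of a nonempty finite tree $\tau$, take its shortest prefix that is a prefix of no other leaf. The set of these $\ell(\tau)$ strings is the \emph{stem} of $\tau$. Its elements are pairwise incomparable, and each is a prefix of exactly one leaf.

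\begin{lem}\label{stem}
If $\rho\subseteq\tau$ and $\ell(\rho)=\ell(\tau)\ge1$, then $\rho$ and $\tau$ have the same stem.
\end{lem}
\begin{proof}
Distinct leaves of $\rho$ are extended by disjoint nonempty sets of leaves of $\tau$. So we can list the leaves of $\rho$ as $\eta_i$ and those of $\tau$ as $\beta_i$ in such a way that $\eta_i\preceq\beta_l$ if and only if $i=l$. Let $\sigma\preceq\eta_i$ and $l\ne i$. If $\sigma\preceq\eta_l$ then $\sigma\preceq\beta_l$. Conversely, if $\sigma\preceq\beta_l$ then $\sigma$ is comparable with $\eta_l$, and since $\eta_l\not\preceq\eta_i$ we get $\sigma\preceq\eta_l$. Hence the shortest prefix of $\eta_i$ that is a prefix of no other $\eta_l$ is also the shortest prefix of $\beta_i$ that is a prefix of no other $\beta_l$.
\end{proof}

The next theorem is the probabilistic half of our argument, and its proof combines familiar devices. Scanning a tree from left to right goes back to work on Lyons's theorem \cite{Lyons,BPP}. Using both directions of the scan is a discrete form of the forward--backward martingale decomposition \cite{LZ}. Iterating Doob's inequality is Cairoli's method \cite{Cairoli}. Related results are the multiparameter capacity estimates of \cite{FS} and the embedding theorems on products of trees in \cite{PP}; we do not use them. Here the branching points of the paths are not fixed in advance, and stems are used to deal with this.

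\begin{thm}\label{maximal}
Let $j\ge1$, let $\psi$ be a nonnegative function on the finite trees with $j$ leaves, and put
\[
H_{j,\psi}(S)=\sup_{\substack{\tau\subseteq S\\ \ell(\tau)=j}}\ \sum_{\substack{\rho\subseteq\tau\\ \ell(\rho)=j}}\psi(\rho)\sqrt{w(\rho)},
\]
where $\sup\nil=0$. Then $\E H_{j,\psi}^2\le25^j\sum_\rho\psi(\rho)^2$.
\end{thm}
\begin{proof}
By monotone convergence we may assume that $\psi$ has finite support. All functions below then depend on finitely many coordinates, so that almost sure relations between them hold everywhere.

Fix a stem $a=\{\alpha_1,\dots,\alpha_j\}$. For $\rho$ with stem $a$, let $\eta_i(\rho)$ be the leaf extending $\alpha_i$. Put
\[
Z_a=\sum_{\rho\text{ has stem }a}\psi(\rho)\chi_\rho.
\]
For $\beta\succeq\alpha_i$, define
\begin{align*}
A^i_\beta&=\Omega\setminus\{\sigma\succeq\alpha_i:\sigma\text{ is right of }\beta\},\\
B^i_\beta&=\Omega\setminus\{\sigma\succeq\alpha_i:\sigma\text{ is left of }\beta\text{ or properly extends }\beta\},\\
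Q^i_\beta&=\E_{A^i_\beta}+\E_{B^i_\beta}-I,
\end{align*}
where $I$ is the identity operator. Both $A^i_\beta$ and $B^i_\beta$ are trees. A tree $\rho$ with stem $a$ is contained in either of them exactly when $\eta_i(\rho)$ belongs to it. Now $\eta_i(\rho)$ belongs to both if $\eta_i(\rho)\preceq\beta$, and to exactly one otherwise. By Lemma \ref{basis}(b),
\[
Q^i_\beta\chi_\rho=\begin{cases}\chi_\rho&\text{if }\eta_i(\rho)\preceq\beta,\\0&\text{otherwise.}\end{cases}
\]
Let $\tau\subseteq S$ have stem $a$, and put $\beta_i=\eta_i(\tau)$. By Lemma \ref{stem}, the subtrees of $\tau$ with $j$ leaves are the trees with stem $a$ such that $\eta_i(\rho)\preceq\beta_i$ for all $i$. So Lemma \ref{basis}(a) gives
\begin{equation}\label{select}
\sum_{\rho\subseteq\tau,\ \ell(\rho)=j}\psi(\rho)\sqrt{w(\rho)}=(Q^1_{\beta_1}\cdots Q^j_{\beta_j}Z_a)(S).
\end{equation}

For fixed $i$, the sets $A^i_\beta$ form a chain under inclusion, and so do the sets $B^i_\beta$. Indeed, if $\beta\preceq\beta'$ then $A^i_{\beta'}\subseteq A^i_\beta$ and $B^i_\beta\subseteq B^i_{\beta'}$, and if $\beta$ is left of $\beta'$ then the opposite inclusions hold. For $f\ge0$ let
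\[
N_if=\sup_{\beta\succeq\alpha_i}\E_{A^i_\beta}f+\sup_{\beta\succeq\alpha_i}\E_{B^i_\beta}f+f.
\]
Doob's $L^2$ inequality gives $\|N_if\|\le(2+2+1)\|f\|$. Moreover $N_i$ is monotone, and $|Q^i_\beta g|\le N_i|g|$ for every $g$ and $\beta$. Thus \eqref{select} is at most $W_a(S)$, where $W_a=N_1\cdots N_j|Z_a|$ does not depend on $\tau$, and
\[
\|W_a\|^2\le25^j\|Z_a\|^2=25^j\sum_{\rho\text{ has stem }a}\psi(\rho)^2.
\]
Finally $H_{j,\psi}^2\le\sup_aW_a^2\le\sum_aW_a^2$, and each $\rho$ has only one stem.
\end{proof}

\section{Being a subset of some ML-random closed set}\label{subsets}

We recall some standard facts \cite{BGHRS,DH}. An \emph{integral test} is a lower semicomputable function $t\ge0$ of $S$ with $\E t\le1$. There is an integral test $\ut$ that dominates every other one up to a constant factor, and we may assume $\ut\ge\frac12$. The \emph{randomness deficiency} of $S$ is $\log\ut(S)$, and it is finite exactly when $S$ is ML-random. Let $K$ be prefix-free complexity and $\um=2^{-K}$. Then $\sum_\rho\um(\rho)\le1$, and every nonnegative, summable, lower semicomputable function of $\rho$ is $O(\um(\rho))$.

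\begin{df}
For a closed set $F\subseteq2^\omega$, let
\[
d(F)=\inf\{\log\ut(S):F\subseteq\Gamma_S\},\qquad
\Phi(F)=\sum_{\rho\subseteq T_F}\sqrt{w(\rho)\um(\rho)}.
\]
\end{df}

So $F$ is a subset of an ML-random closed set if and only if $d(F)<\infty$. Minimizing a test over supersets is the idea behind the sparsity tests of \cite[Section 5.4]{BGHRS}.

\begin{thm}\label{main}
There is a constant $c$, independent of $F$ and $k$, such that
\begin{enumerate}
\item[(a)] $d(F)\le2\log\Phi(F)+c$ for every closed set $F$, and
\item[(b)] $d(F)\ge2\log\Phi(F)-k\log36-c$ for every set $F$ of $k$ reals.
\end{enumerate}
In particular, a finite set $F$ is a subset of some ML-random closed set if and only if $\Phi(F)<\infty$.
\end{thm}

For (a) we must meet an enumerable list of requirements using coefficients that never decrease. We raise the coefficients just enough for each requirement as it appears, as is done in online covering problems \cite{BN}.

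\begin{proof}
(a) Consider the pairs $(\tau,r)$, with $r$ a positive rational, such that $\ut(S)>r^2$ for all $S\supseteq\tau$. Since $\{S:S\supseteq\tau\}$ is clopen and $\{S:\ut(S)>r^2\}$ is $\Sigma^0_1$, compactness lets us enumerate these pairs as $(\tau_j,r_j)$, $j\ge1$. Write $Y_j=Y_{\tau_j}$. As $Y_j$ is a probability density supported on $\{S:S\supseteq\tau_j\}$,
\begin{equation}\label{dual}
r_j\le\la\sqrt{\ut},Y_j\ra.
\end{equation}
Define $Z_0=0$ and
\[
y_j=\frac{\max\{0,\ r_j-\la Z_{j-1},Y_j\ra\}}{\|Y_j\|^2},\qquad Z_j=Z_{j-1}+y_jY_j.
\]
The $y_j$ are uniformly computable nonnegative reals. We have $\la Z_j,Y_j\ra\ge r_j$, with equality whenever $y_j>0$. Therefore
\[
\|Z_j\|^2-\|Z_{j-1}\|^2=2y_j\la Z_j,Y_j\ra-y_j^2\|Y_j\|^2\le2y_jr_j.
\]
Summing, and using \eqref{dual} and $\|\sqrt{\ut}\|\le1$, we get
\[
\|Z_j\|^2\le2\sum_{i\le j}y_ir_i\le2\la\sqrt{\ut},Z_j\ra\le2\|Z_j\|.
\]
So $\|Z_j\|\le2$ for all $j$.

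By Lemma \ref{basis}(c) and (d),
\[
\la Z_j,\chi_\rho\ra=\sqrt{w(\rho)}\sum_{i\le j,\ \rho\subseteq\tau_i}y_i.
\]
This is nonnegative and nondecreasing in $j$, so its limit $a(\rho)$ is lower semicomputable uniformly in $\rho$. Bessel's inequality gives $\sum_\rho a(\rho)^2\le4$. Hence there is a constant $C$ with $a(\rho)\le C\sqrt{\um(\rho)}$ for all $\rho$.

Now let $F$ be closed, and let $r$ be a positive rational with $r^2<2^{d(F)}$. The compact sets $\{S:S\supseteq\tau\}$, for $\tau\subseteq T_F$, form a directed family whose intersection lies in the open set $\{\ut>r^2\}$. So one of them lies in that open set. That is, $r=r_j$ for some $j$ with $\tau_j\subseteq T_F$. Then
\[
r\le\la Z_j,Y_j\ra=\sum_{\rho\subseteq\tau_j}\sqrt{w(\rho)}\,\la Z_j,\chi_\rho\ra\le C\,\Phi(F).
\]
Thus $2^{d(F)}\le C^2\Phi(F)^2$.

(b) Let $H_j=H_{j,\psi}$ with $\psi=\sqrt{\um}$. These functions are uniformly lower semicomputable. By Theorem \ref{maximal},
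\[
\E\sum_{j\ge1}25^{-j}H_j^2\le\sum_\rho\um(\rho)\le1.
\]
The sum inside the expectation is therefore an integral test, and there is a constant $C\ge\sqrt2$ such that $H_j(S)\le C5^j\sqrt{\ut(S)}$ for all $j$ and $S$.

Suppose that $F\subseteq\Gamma_S$ has $k$ elements. Let $E\subseteq F$ have $j\ge1$ elements. For large $n$ the tree $T_E\cap2^{\le n}$ has $j$ leaves and is contained in $S$. Letting $n\to\infty$,
\[
\sum_{\rho\subseteq T_E,\ \ell(\rho)=j}\sqrt{w(\rho)\um(\rho)}\le H_j(S).
\]
Every $\rho\subseteq T_F$ with $j$ leaves is contained in $T_E$ for such an $E$: choose one element of $F$ extending each leaf. The empty tree contributes at most $1\le C\sqrt{\ut(S)}$ to $\Phi(F)$. Hence
\[
\Phi(F)\le C\sqrt{\ut(S)}\sum_{j=0}^k\binom kj5^j=C\,6^k\sqrt{\ut(S)}.
\]
Take logarithms, and then the infimum over $S$.
\end{proof}

For the rest of the paper, $\gamma\in(0,1)$ is computable and $p_\sigma=p=2^{-\gamma}$ for all $\sigma$. Then
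\[
w(\rho)=2^{\gamma\#\rho}(1-p)^{\ell(\rho)}.
\]

\begin{cor}\label{single}
With a constant independent of $x$,
\[
d(\{x\})=2\log\sum_n2^{(\gamma n-K(x\upto n))/2}+O(1).
\]
In particular, $x$ is a $\Member_\gamma$ if and only if this series converges.
\end{cor}
\begin{proof}
The nonempty finite subtrees of $T_{\{x\}}$ are the sets $\{x\upto0,\dots,x\upto n\}$. Such a tree has weight $(1-p)2^{\gamma(n+1)}$ and complexity $K(x\upto n)+O(1)$. The term of the empty tree is a constant, as is the term with $n=0$.
\end{proof}

\begin{cor}\label{tuples}
Distinct reals $x_1,\dots,x_k$ belong to a common ML-random closed set if and only if
\[
\sum_{n_1,\dots,n_k}2^{\frac12\left(\gamma(n_1+\dots+n_k)-K(x_1\upto n_1,\dots,x_k\upto n_k)\right)}<\infty.
\]
\end{cor}
\begin{proof}
Let $F=\{x_1,\dots,x_k\}$; constants here may depend on $F$. Fix $N$ such that the strings $x_i\upto N$ are distinct. Send $(n_1,\dots,n_k)$ to the tree $\rho$ of all prefixes of the strings $x_i\upto n_i$. This map is onto the nonempty finite subtrees of $T_F$, and $\#\rho=n_1+\dots+n_k+O(1)$.

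If $n_i\ge N$, then $x_i\upto n_i$ is the only leaf of $\rho$ extending $x_i\upto N$. So the tuple of strings can be computed from $\rho$ and the numbers $\min\{n_i,N\}$. It follows that the map is at most $(N+1)^k$-to-one, and that $K(\rho)=K(x_1\upto n_1,\dots,x_k\upto n_k)+O(1)$. Since also $\ell(\rho)\le k$, the series converges if and only if $\Phi(F)<\infty$.
\end{proof}

Part (a) of Theorem \ref{main} also applies to infinite sets.

\begin{df}
The \emph{width} $b_F(n)$ of a nonempty closed set $F$ is the number of strings of length $n$ in $T_F$. Its \emph{joint dimension} is
\[
\dim^*F=\liminf_{\rho\subseteq T_F,\ \#\rho\to\infty}\frac{K(\rho)}{\#\rho}.
\]
\end{df}

By Mayordomo's theorem \cite{Mayordomo}, $\dim^*\{x\}$ is the effective Hausdorff dimension of $x$. So the case $F=\{x\}$ of the following is the main theorem of \cite{DK}. The hypothesis on the width holds for all finite sets and also for some perfect sets.

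\begin{thm}\label{threshold}
Let $F$ be a nonempty closed set with $b_F(n)=o(n)$. Then
\begin{align*}
&\dim^*F>\gamma\\
\Longrightarrow\quad&F\text{ is a subset of some ML-random closed set}\\
\Longrightarrow\quad&\dim^*F\ge\gamma.
\end{align*}
The second implication holds with no restriction on the width.
\end{thm}
\begin{proof}
List the $b=b_F(n)$ strings of length $n$ in $T_F$, and assign each node of $T_F\cap2^{\le n}$ to the first listed string that extends it. This partitions $T_F\cap2^{\le n}$ into $b$ chains. A subtree with $n$ nodes is contained in $T_F\cap2^{\le n}$ and meets each chain in an initial segment. It is therefore determined by $b$ nonnegative integers with sum $n$. So there are at most $\binom{n+b-1}{n}=2^{o(n)}$ such subtrees. If $\dim^*F>\gamma+\varepsilon$, then for large $n$ each of them contributes at most $2^{-\varepsilon n/2}$ to $\Phi(F)$. Thus $\Phi(F)<\infty$, and Theorem \ref{main}(a) applies.

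For the second implication, $\sum_\rho\um(\rho)Y_\rho$ is an integral test. If $S$ is ML-random and $T_F\subseteq S$, then $\um(\rho)2^{\gamma\#\rho}$ is bounded for $\rho\subseteq T_F$. That is, $K(\rho)\ge\gamma\#\rho-O(1)$.
\end{proof}

\section{From some closed set to all}\label{all}

We now determine how low the complexity of a member can be, and show that the answer is the same in every nonempty ML-random closed set.

Write $S^\sigma=\{\nu:\sigma\nu\in S\}$. The first lemma is a version of the independent trials argument in \cite[Section 4]{DK}.

\begin{lem}\label{shift}
Let $A$ be a $\Pi^0_1$ class containing a $\Member_\gamma$. Then every nonempty ML-random closed set contains $\sigma y$ for some string $\sigma$ and some $y\in A$.
\end{lem}
\begin{proof}
The class $U=\{S:\Gamma_S\cap A=\nil\}$ is $\Sigma^0_1$. Its complement is a $\Pi^0_1$ class with an ML-random element, so $\P(U)<u$ for some rational $u<1$.

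Let $G_n(S)$ be level $n$ of $G(S)$. For each $m$, the class of $S$ such that $1\le\#G_n(S)\le m$ for all $n$ is $\Pi^0_1$. It is null, since at each step the next level is empty with conditional probability at least $(1-p)^{2m}$. So if $S$ is ML-random and $\Gamma_S\ne\nil$, then $\#G_n(S)$ is unbounded.

Let $V_m$ consist of those $S$ for which some $n$ satisfies $\#G_n(S)\ge m$ and, for the least such $n$, we have $S^{\sigma0}\in U$ for all $\sigma\in G_n(S)$. These classes are uniformly $\Sigma^0_1$. Given $S\cap2^{\le n}$, the sets $S^{\sigma0}$ with $|\sigma|=n$ are independent with distribution $\P$. Hence $\P(V_m)\le u^m$. An ML-random $S$ with $\Gamma_S\ne\nil$ avoids some $V_m$, so $S^{\sigma0}\notin U$ for some $\sigma\in G(S)$. Then $\sigma0y\in\Gamma_S$ for some $y\in A$.
\end{proof}

The second lemma is a standard construction.

\begin{lem}\label{steer}
If $f:\omega\to\R$ and $f(n+1)-f(n)\to\gamma$, then some real $x$ satisfies $K(x\upto n)=f(n)+O(1)$.
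\end{lem}
\begin{proof}
There is a constant $c$ such that for all $\sigma$ and $L\ge2$ we have $K(\sigma0^L)\le K(\sigma)+2\log L+c$ and, by symmetry of information, $K(\sigma\nu)\ge K(\sigma)+L-2\log L-c$ for some $\nu$ of length $L$. Fix $L$ with $2\log L+c<\min\{\gamma,1-\gamma\}L/2$.

Build $x$ in blocks of length $L$. If the current string $\sigma$ has $K(\sigma)>f(|\sigma|)$, append $0^L$, and otherwise append such a $\nu$. For large $n$, the difference $f(n+L)-f(n)$ lies between $\gamma L/2$ and $(1+\gamma)L/2$. So from some point on, $K(\sigma)-f(|\sigma|)$ decreases when it is positive and increases otherwise. It changes by a bounded amount with each bit, and hence stays bounded.
\end{proof}

For $Z\subseteq\omega$ let $z(n)=\#(Z\cap[0,n))$ and $A_Z=\{x:x(n)=0\text{ for all }n\notin Z\}$. The \emph{uniform distribution} on $A_Z$ chooses the bits in positions from $Z$ by fair coin tosses.

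\begin{thm}\label{integral}
Let $h:\omega\to\R$ be computable, with $h(n+1)-h(n)\to0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sum_n2^{-h(n)/2}<\infty$.
\item[(b)] Every real $x$ with $K(x\upto n)\ge\gamma n+h(n)-O(1)$ is a $\Member_\gamma$.
\item[(c)] Some $\Member_\gamma$ $x$ satisfies $K(x\upto n)\le\gamma n+h(n)+O(1)$.
\item[(d)] Every nonempty ML-random closed set contains a real $x$ with $K(x\upto n)\le\gamma n+h(n)+O(1)$.
\end{enumerate}
\end{thm}
\begin{proof}
Corollary \ref{single} gives (a)$\Rightarrow$(b) and (c)$\Rightarrow$(a), and Lemma \ref{steer} gives (b)$\Rightarrow$(c). Since $p>\frac12$, nonempty ML-random closed sets exist, so (d)$\Rightarrow$(c).

Assume (a). The increments of $\gamma n+h(n)/2$ eventually lie in $(0,1)$. Put $n$ into $Z$ exactly when $z(n)$ is less than a computable rational approximation to $\gamma n+h(n)/2$ with error at most $1$. This gives a computable $Z$ with $z(n)=\gamma n+h(n)/2+O(1)$. By (a) we have $K(n)\le h(n)/2+O(1)$, so every $y\in A_Z$ satisfies
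\[
K(y\upto n)\le z(n)+K(n)+O(1)\le\gamma n+h(n)+O(1).
\]
The same bound holds for $\sigma y$, with a constant depending on $\sigma$. By Lemma \ref{shift} it remains to find a $\Member_\gamma$ in $A_Z$.

Under the uniform distribution on $A_Z$, the expectation of $\sum_n2^{z(n)-K(y\upto n)}$ is at most $\sum_\sigma\um(\sigma)\le1$. Choose $y\in A_Z$ for which this sum is finite. By the Cauchy--Schwarz inequality and (a),
\[
\Big(\sum_n2^{(\gamma n-K(y\upto n))/2}\Big)^2\le\sum_n2^{z(n)-K(y\upto n)}\cdot\sum_n2^{\gamma n-z(n)}<\infty.
\]
So $y$ is a $\Member_\gamma$ by Corollary \ref{single}.
\end{proof}

For example, $h(n)=2\log n+a\log\log n$ (for large $n$, with $a$ rational) has these properties exactly when $a>2$. In particular, every nonempty ML-random closed set contains a real with $\lim_nK(x\upto n)/n=\gamma$.

\section{Applications}

\subsection{Energy randomness}

A probability measure $\mu$ on $2^\omega$ has \emph{finite $\gamma$-energy} if $\iint2^{\gamma|x\wedge y|}\,d\mu(x)\,d\mu(y)<\infty$, where $x\wedge y$ is the longest common prefix. A real is \emph{$\gamma$-energy random} if it is ML-random for such a $\mu$, the tests having access to $\mu$. It is \emph{Hippocrates $\gamma$-energy random} if the same holds for tests with no access to $\mu$. Let $\uM=2^{-\KM}$ be the universal enumerable continuous semimeasure. We use two published results.

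\begin{thm}[Kjos-Hanssen \cite{K09}; see \cite{DK}]\label{kh}
Hippocrates $\gamma$-energy randomness implies being a $\Member_\gamma$.
\end{thm}

\begin{thm}[Miller and Rute \cite{MR}]\label{mr}
A real $x$ is $\gamma$-energy random if and only if $\sum_n2^{\gamma n}\uM(x\upto n)<\infty$.
\end{thm}

In the next result, (a)$\Leftrightarrow$(e) was conjectured in \cite{DK}, and (a)$\Rightarrow$(d) is the implication announced by Rute. We know of no published proof of it, so we derive it from Theorem \ref{maximal}. Our addition to the list is (b).

\begin{cor}\label{energy}
For a real $x$, the following are equivalent.
\begin{enumerate}
\item[(a)] $x$ is a $\Member_\gamma$.
\item[(b)] $\sum_n2^{(\gamma n-K(x\upto n))/2}<\infty$.
\item[(c)] $\sum_n2^{\gamma n-\KM(x\upto n)}<\infty$.
\item[(d)] $x$ is $\gamma$-energy random.
\item[(e)] $x$ is Hippocrates $\gamma$-energy random.
\end{enumerate}
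\end{cor}
\begin{proof}
We have (a)$\Leftrightarrow$(b) by Corollary \ref{single}, (c)$\Rightarrow$(d) by Theorem \ref{mr}, (d)$\Rightarrow$(e) by definition, and (e)$\Rightarrow$(a) by Theorem \ref{kh}.

For (a)$\Rightarrow$(c), let $g(\sigma)=\sum_{\nu\preceq\sigma}2^{\gamma|\nu|}\uM(\nu)$ and fix an integer $r\ge1$. Define $\varphi$ by $\sum_{\nu\preceq\sigma}\varphi(\nu)=\min\{g(\sigma),r\}$ for all $\sigma$. Then $0\le\varphi(\sigma)\le2^{\gamma|\sigma|}\uM(\sigma)$. There is a measure on $\Omega\cup2^\omega$, of total mass at most $1$, that gives mass $\uM(\sigma)$ to the set of extensions of $\sigma$. Integrating $\sum_{\sigma\preceq v}\varphi(\sigma)\le r$ over $v$ gives
\[
\sum_\sigma2^{-\gamma|\sigma|}\varphi(\sigma)^2\le\sum_\sigma\varphi(\sigma)\uM(\sigma)\le r.
\]
The tree $\rho_\sigma$ of prefixes of $\sigma$ has weight $\kappa2^{\gamma|\sigma|}$, where $\kappa=(1-p)/p$. Put $\psi(\rho_\sigma)=\varphi(\sigma)/\sqrt{w(\rho_\sigma)}$. Then $\sum\psi^2\le r/\kappa$ and $H_{1,\psi}(S)=\sup_{\sigma\in G(S)}\min\{g(\sigma),r\}$. By Theorem \ref{maximal} and Chebyshev's inequality,
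\[
\P\{S:g(\sigma)>r\text{ for some }\sigma\in G(S)\}\le\frac{25}{\kappa r}.
\]
These classes are $\Sigma^0_1$ uniformly in $r$. So $g$ is bounded on $G(S)$ whenever $S$ is ML-random, and (c) holds for each $x\in\Gamma_S$.
\end{proof}

\subsection{Members that exclude one another}

Every fair-coin ML-random real is a $\Member_\gamma$, but two of them need not be members of the same set.

\begin{pro}
Let $x$ be ML-random for the fair-coin measure, and let $\overline x$ be its bitwise complement. Some ML-random closed set contains both $x$ and $\overline x$ if and only if $\gamma<\frac12$. In particular, none of the random closed sets of \cite{BBCDW} contains both.
\end{pro}
\begin{proof}
We have $K(x\upto m,\overline x\upto n)\ge\max\{m,n\}-O(1)$, so the series of Corollary \ref{tuples} converges if $\gamma<\frac12$. We also have $K(x\upto n,\overline x\upto n)\le n+2\log n+O(1)$. So if $\gamma\ge\frac12$, the diagonal terms are at least a constant times $1/n$. Finally, $\log\frac32>\frac12$.
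\end{proof}

Joint membership also cannot be reduced to sets of any fixed size.

\begin{pro}
For each $k\ge2$ there are $k+1$ reals such that any $k$ of them, but not all of them, belong to a common ML-random closed set.
\end{pro}
\begin{proof}
Choose a rational $s<1$ with $\gamma<s<\gamma(k+1)/k$, and a computable $Z$ with $z(n)=sn+O(1)$. Choose $x_1,\dots,x_k$ independently and uniformly from $A_Z$, and let $x_0$ be their bitwise sum modulo $2$. Any $k$ of these reals, say $y_1,\dots,y_k$, are independent and uniform. So almost surely the $k+1$ reals are distinct, and
\[
\sum_{n_1,\dots,n_k}2^{z(n_1)+\dots+z(n_k)-K(y_1\upto n_1,\dots,y_k\upto n_k)}
\]
has expectation at most $1$. Thus almost surely $K(y_1\upto n_1,\dots,y_k\upto n_k)\ge s\sum_in_i-O(1)$, and the series of Corollary \ref{tuples} converges for $y_1,\dots,y_k$. On the other hand, $K(x_0\upto n,\dots,x_k\upto n)\le ksn+O(\log n)$ and $ks<\gamma(k+1)$. So the series for all $k+1$ reals has unbounded terms.
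\end{proof}

\section{Limits of the criterion}\label{combs}

In this section $p=\frac23$, so $\gamma=\log\frac32<\frac35$. The extinction probability $\P(\Gamma_S=\nil)$ is the least solution of $e=\frac13+\frac23e^2$, namely $\frac12$.

\begin{df}
Let $L\ge2$. An \emph{$L$-comb} is a set $F=\{x,y_0,y_1,\dots\}$ such that, for every $i$, we have $x(Li)=0$ and $y_i$ extends $(x\upto Li)1$. The \emph{$i$th tooth} is the set of prefixes of $y_i$ of length greater than $Li$.
\end{df}

An $L$-comb is closed and has width $1+\lceil n/L\rceil$.

\begin{lem}\label{comb}
No ML-random closed set contains a $4$-comb. Some ML-random closed set contains a $5$-comb.
\end{lem}
\begin{proof}
Let $\mathcal C_L$ be the class of $S$ such that $\Gamma_S$ contains an $L$-comb. By compactness, $S\in\mathcal C_L$ if and only if for every $n$ there is an $L$-comb $F$ with $T_F\cap2^{\le n}\subseteq S$. So $\mathcal C_L$ is $\Pi^0_1$, and it has an ML-random element exactly when it has positive measure.

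Call $\sigma\in G(S)$ of length $Li$ \emph{good} if for all $l<i$ we have $\sigma(Ll)=0$ and $\Gamma_{S^{(\sigma\upto Ll)1}}\ne\nil$. By K\"onig's lemma, $S\in\mathcal C_L$ if and only if there are infinitely many good strings. The good extensions of length $|\sigma|+L$ of a good $\sigma$ are determined by $S^{\sigma1}$ and by the coordinates $\sigma0\nu$ with $|\nu|<L$. These sets of coordinates are disjoint for distinct candidates $\sigma$, that is, distinct strings of length divisible by $L$ with zeros in the required positions. So, given that the empty string is in $S$, the good strings form a Galton--Watson process. Its mean number of offspring is
\[
2^{L-1}p^L\cdot\tfrac12=\tfrac14\left(\tfrac43\right)^L.
\]
This is $\frac{64}{81}<1$ for $L=4$ and $\frac{256}{243}>1$ for $L=5$.
\end{proof}

Our first example shows that Theorem \ref{threshold} fails at linear width.

\begin{thm}
There is a closed set $F$ with $b_F(n)=1+\lceil n/4\rceil$ and $\dim^*F\ge\frac35>\gamma$ that is a subset of no ML-random closed set.
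\end{thm}
\begin{proof}
By Lemma \ref{comb} it suffices to find a $4$-comb with $\dim^*F\ge\frac35$. Choose a $4$-comb by tossing a fair coin for each bit that the definition leaves free.

Fix a nonempty $\rho$ and a node $\sigma\in\rho$ of length $n$. Consider the event that $\rho\subseteq T_F$ and $\sigma$ is the longest prefix of $x$ in $\rho$, and suppose that it is nonempty. The number $r$ of teeth met by $\rho$ is determined by $\rho$ and $\sigma$, and it satisfies $r\le n/4+1$ and $n+r\le\#\rho$. The event prescribes $n-\lceil n/4\rceil$ free bits of $x$ and $\#\rho-(n+1)-r$ free bits of the $y_i$. Since
\[
r+\lceil n/4\rceil\le r+\tfrac n4+1=\tfrac25(n+r)+\tfrac35\left(r-\tfrac n4\right)+1\le\tfrac25\#\rho+\tfrac85,
\]
it prescribes at least $\frac35\#\rho-3$ free bits in all.

Summing over $\sigma$, the probability that $\rho\subseteq T_F$ is at most $8\,\#\rho\,2^{-3\#\rho/5}$. Hence
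\[
\sum_{\nil\ne\rho\subseteq T_F}\um(\rho)\,\frac{2^{3\#\rho/5}}{\#\rho}
\]
has finite expectation. Whenever it is finite, $K(\rho)\ge\frac35\#\rho-\log\#\rho-O(1)$ for all nonempty $\rho\subseteq T_F$.
\end{proof}

Our second example shows that the error in Theorem \ref{main}(b) must be linear in $k$, and that $\Phi(F)<\infty$ is not a necessary condition for infinite $F$.

\begin{thm}
There are sets $F_k$ of $k+1$ reals such that $d(F_k)=O(1)$ but $2\log\Phi(F_k)\ge k/2-O(1)$. Their union $F$ is a countable closed subset of an ML-random closed set, and $\Phi(F)=\infty$.
\end{thm}
\begin{proof}
By Lemma \ref{comb}, let $F=\{x,y_0,y_1,\dots\}$ be a $5$-comb contained in an ML-random closed set, and put $F_k=\{x,y_0,\dots,y_{k-1}\}$ for $k\ge1$. Then $d(F_k)\le d(F)<\infty$.

Put $v_0=u_0=1$, and for $j\ge1$ put $v_j=(1-p)p^{-j}$ and $u_j=2^{j-1}$. Then
\[
\sum_{j\ge0}\frac{v_j}{u_j}=1+\frac23\sum_{j\ge1}\left(\frac34\right)^j=3.
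\]
For $(j_0,\dots,j_{k-1})\in\omega^k$, let $\rho\subseteq T_{F_k}$ consist of the prefixes of $x\upto5k$ together with the first $j_i$ nodes of the $i$th tooth, for each $i<k$. Different tuples give different trees, and
\[
w(\rho)=(1-p)p^{-5k-1}\prod_{i<k}v_{j_i}.
\]

Trees of this form, over all $5$-combs, can be generated by a computable random procedure. Choose $k$ with probability $1/(k(k+1))$, and toss coins for the $4k$ free bits of $x\upto5k$. For each $i<k$, choose $j_i=j$ with probability $v_j/(3u_j)$, and then choose uniformly among the $u_j$ possible initial pieces of the tooth. It follows that, for some constant $c>0$,
\[
\um(\rho)\ge c\,k^{-2}2^{-4k}\prod_{i<k}\frac{v_{j_i}}{3u_{j_i}^2}.
\]
Summing $\sqrt{w(\rho)\um(\rho)}$ over all tuples, we get for some $c'>0$ that
\[
\Phi(F_k)\ge\frac{c'}k\left(2^{-4}p^{-5}\right)^{k/2}\Big(\sum_{j\ge0}\frac{v_j}{\sqrt3\,u_j}\Big)^k=\frac{c'}k\left(\frac{729}{512}\right)^{k/2}.
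\]
As $\frac{729}{512}>\sqrt2$, the stated bound follows. Finally, $\Phi(F)\ge\Phi(F_k)$ for all $k$.
\end{proof}

\end{document}
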